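# Interfaces in Associating Polymer Solutions: Exact Results of the Nonlocal Theory

Claude

*Autonomous unpublished manuscript*

ABSTRACT: The interface between coexisting phases of reversibly associating $f$-functional monomers is studied within the density functional theory of tree-like clusters, without the square-gradient approximation. For a general distribution of bond lengths, the equilibrium density has a jump if and only if the Flory parameter $\chi$ exceeds 2. The jump depends on $\chi$ alone, and the conversion remains positive and continuous across it. For short-tailed bonds, one inequality decides whether the profile is monotone. The interfacial tension is found in closed form for exponential bonds and is enclosed between two explicit integrals for Gaussian bonds. The two singularities of the tension reported earlier are traced to unstable profiles. The onset of the jump produces instead a term proportional to $(\chi-2)^{7/2}$. Its amplitude is derived for exponential bonds at any association strength, and for smooth bond distributions in the monotone regime.

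## 1. Introduction

Molecules that bind each other reversibly form branched clusters and, at sufficient concentration, a network. The same bonds favor separation into a dilute and a dense phase. The bulk properties of such solutions are usually described by the tree approximation of Flory and Stockmayer [1,2], which leads to the same free energy as Wertheim's first-order theory [3]. Homogeneous theories of this type are still being developed [4].

Inhomogeneous systems have been treated mostly numerically, with density functionals [5] or self-consistent fields [6]. The closest analytical work is that of Ermoshkin, Erukhimovich and Chen [7]. They expanded the bond entropy to second order in gradients and obtained the tension $\sigma$ between two sol phases. They reported that, on cooling, the density of reacted groups develops a dip, and the monomer density then jumps at a point where the conversion vanishes. They associated these events with changes in the curvature and in the slope of $\sigma(T)$.

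A gradient expansion, however, is not controlled near a jump. Discontinuous profiles are known in other nonlocal theories. Lifshitz and coworkers found them for the globule of a single linear chain and related them to a phase transition of the disconnected monomers [8]. They also occur in convolution models of phase separation [9], where their pinning has been studied [10]. To our knowledge, neither the nonlocal interface problem for associating monomers nor the singularity of its tension has been worked out.

Here we treat the functional of Ref. [7] with the bond entropy left unexpanded. Section 2 puts it in a convenient form and establishes the bulk properties that we need. Section 3 carries out the minimization, with one longer calculation deferred to the Appendix. The results are collected in Section 4, which can be read without the derivations.

## 2. Free energy of an inhomogeneous system with bonds of finite length

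Consider monomers of volume $v$, each carrying $f\ge2$ functional groups, with volume fraction $\phi(z)$. Free energies per unit area are measured in units of $T/v$. The broken-link system has the free energy density

$$F(\phi)=\phi\ln\phi+(1-\phi)\ln(1-\phi)-\chi\phi^2. \tag{1}$$

The weight of a bond, integrated along the interface, is $gJ(z)$. Here $g>0$ is the dimensionless association constant and $J$ is an even probability density. We assume that $J$ is bounded and nonincreasing in $|z|$; the latter holds for all isotropic bonds. We write $\int z^2J\,dz=a^2/3=2\ell^2$, where $a$ is the root-mean-square bond length. Examples are rigid bonds ($J$ uniform), Gaussian bonds, and exponential bonds, $J=e^{-|z|/\ell}/2\ell$.

Let $\Gamma$ be the local conversion, $\phi_A=f\phi\Gamma$, and $C=f\phi[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)]$. The bond free energy of Ref. [7] is the minimum over $\phi_A$ of

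$$\int\Big[C-\frac{\phi_A}{2}\ln\frac{g\phi_A\,J*\psi}{e\psi}\Big]dz,\qquad \phi_A=g\psi\,J*\psi , \tag{2}$$

where $*$ denotes convolution. To remove the implicit function $\psi$, consider

$$\int\Big[C+\phi_A\ln\frac{eu}{\phi_A}-\frac g2\,u\,J*u\Big]dz. \tag{3}$$

This is concave in $\ln u$. Its maximum is at $u=\psi$ and equals (2). It is also convex in $\phi_A$, with minimum at $\phi_A=f\phi-u$. The two operations can therefore be interchanged, and $u$ is the density of unreacted groups. The resulting maximum principle is the inhomogeneous form of that of Michelsen and Hendriks [11].

Let $\mu$ and $p$ be the chemical potential and osmotic pressure at coexistence, and set

$$u=\frac{f\phi}{1+w},\qquad h(w)=\mu+f\ln(1+w).$$

Then $\Gamma=w/(1+w)$. The excess grand potential is $\Omega[\phi]=\max_w\Omega[\phi,w]$, where

$$\Omega[\phi,w]=\int\Big[F(\phi)-\phi h(w)+p+uw-\frac g2u^2\Big]dz+\frac g4\iint J(z-z')[u(z)-u(z')]^2dz\,dz'. \tag{4}$$

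The tension is $\sigma=(T/v)\inf_\phi\Omega[\phi]$. Admissible profiles have $0\le\phi\le1$ and $0\le w\le fg$, and differ from a step between their bulk values by square-integrable functions. The maximum over $w$ is given by the mass action law

$$w=gJ*u . \tag{5}$$

We also need to know how much is gained by readjusting $w$. Let $r=w-gJ*u$ and $x=\ln[(1+w)/(1+\tilde w)]$. Applying $e^{x+x'}-1\ge x+x'$ to the pair term gives

$$\Omega[\phi,\tilde w]-\Omega[\phi,w]\le\int u\,[rx-(e^x-1-x)]\,dz\le\frac{1+fg}{2}\int ur^2dz. \tag{6}$$

In a homogeneous system (5) has the solution $\hat w(\phi)$, with $\hat w(1+\hat w)=fg\phi$. The grand potential density is

$$W=F+A-\mu\phi+p,\qquad A=f\phi\Big[\frac\Gamma2+\ln(1-\Gamma)\Big].$$

Here $A'=-f\ln(1+\hat w)$, so $A$ is strictly concave. Differentiating once more,

$$\phi W''=\phi F''-\frac{f\Gamma}{1+\Gamma}=\frac1{1-\phi}-2\chi\phi-\frac f2+\frac{f}{2\sqrt{1+4fg\phi}} . \tag{7}$$

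The right side is strictly convex and is positive near both ends of $(0,1)$. Hence there is at most one spinodal interval and one pair of coexisting phases $\phi_1<\phi_2$. At coexistence $W\ge0$ vanishes only at the $\phi_i$, and $W''(\phi_i)>0$. We denote the bulk values of the other fields by $w_i=gu_i$ and $\Gamma_i$. Neither phase is required to be a sol.

For $\chi>2$ the broken-link system has its own coexistence, at chemical potential $-\chi$, between

$$\phi_\pm=\frac{1\pm m_0}{2},\qquad m_0=\tanh\frac{\chi m_0}{2}>0. \tag{8}$$

For $\chi\ge2$ we have $W''(1/2)<0$, so the solution does separate and $\phi_1<1/2<\phi_2$. Moreover $F\ge\mu\phi-p-A$, with equality at $\phi_i$, and $-A$ is strictly convex. Thus $F$ lies strictly above its tangent at $\phi_i$ everywhere else. No point of $[\phi_-,\phi_+]$ has this property, so

$$\phi_1<\phi_-<\phi_+<\phi_2\qquad(\chi>2). \tag{9}$$

## 3. Minimization of the nonlocal functional and the interfacial tension

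**Local equilibrium.** Let $\phi$ be a minimizer and $w$ its field (5). Change $\phi$ to $\tilde\phi$ on a set $S$ of small measure $\varepsilon$, keeping $w$ fixed. By (5), the change in (4) is

$$\int_S\big[F(\tilde\phi)-F(\phi)-h(w)(\tilde\phi-\phi)\big]dz-\frac g2\int\delta u\,J*\delta u\,dz .$$

The last term is $O(\varepsilon^2)$ because $J$ is bounded. The new residual is $r=-gJ*\delta u$, so by (6) readjusting $w$ also contributes only $O(\varepsilon^2)$. The first term is of order $\varepsilon$ and cannot be negative. Therefore, almost everywhere,

$$\phi(z)\ \text{ is a global minimizer of }\ F(\phi)-h(w(z))\,\phi . \tag{10}$$

By (5), $w$ is continuous and positive and tends to $w_1$ and $w_2$ at the two ends. For $\chi\le2$, $F$ is strictly convex, and (10) makes $\phi$ a continuous increasing function of $w$.

For $\chi>2$, define $w_*$ by $h(w_*)=-\chi$. By (9), $w_1<w_*<w_2$. Condition (10) gives $\phi<\phi_-$ where $w<w_*$ and $\phi>\phi_+$ where $w>w_*$. The density therefore jumps between $\phi_-$ and $\phi_+$, at the conversion

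$$\Gamma_*=1-e^{(\mu+\chi)/f}>\Gamma_1>0 . \tag{11}$$

Away from $w_*$, condition (10) also expresses $u$ as a function $H(w)$. Using $F''d\phi=f\,dw/(1+w)$, we find in the bulk phases

$$gH'(w_i)=\Gamma_i\Big[\frac{f}{\phi_iF''(\phi_i)}-1\Big]<1, \tag{12}$$

where the inequality follows from (7). The sign of $H'(w_2)$ separates two regimes.

**Monotone profiles.** Suppose first that

$$\phi_2F''(\phi_2)=\frac1{1-\phi_2}-2\chi\phi_2\le f . \tag{13}$$

Since $\phi F''$ is convex and equals 1 at $\phi=0$, we have $\phi F''<f$ for all $\phi<\phi_2$.

Let $F_c$ be the convex envelope of $F$. For $\phi_1\le\phi\le\phi_2$, define a curve by $h(w)=F_c'(\phi)$ and $u=f\phi/(1+w)$. Along it, $d\ln u/d\phi=(f-\phi F_c'')/(f\phi)>0$ for $\phi<\phi_2$. The curve is thus the graph of a continuous nondecreasing function $w=y(u)$. Since $\phi\,dh=u\,dw$,

$$U(u)\equiv F_c-\phi h+p+uw-\frac g2u^2=\int_{u_1}^u[y(u')-gu']\,du' . \tag{14}$$

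In particular $U(u_2)=W(\phi_2)=0$.

The sign of $y-gu$ is that of $w-\hat w(\phi)$, and hence that of $F_c'+A'-\mu$. The function $F_c+A$ is concave on a single interval and convex elsewhere. Indeed, for $\chi>2$ this interval is the union of the spinodal interval and $(\phi_-,\phi_+)$, which both contain $1/2$. So $y-gu$ changes sign exactly once, from positive to negative, and $U>0$ on $(u_1,u_2)$.

Given any admissible $\phi(z)$, choose a trial field in (4) as follows. Where $\phi\in[\phi_1,\phi_2]$, take $w$ from the curve; the local term is then at least $U(u)$. Elsewhere take $w=\hat w(\phi)$; the local term is then $W(\phi)>0$, and $u\notin[u_1,u_2]$. Truncating $u$ to $[u_1,u_2]$ cannot increase the double integral. For the truncated $u$ we obtain

$$\Omega[\phi]\ge E[u]=\int U(u)\,dz+\frac g4\iint J(z-z')[u(z)-u(z')]^2dz\,dz' . \tag{15}$$

Alberti and Bellettini [12] proved that such a functional has a nondecreasing minimizer connecting the wells, whenever $U$ is continuous and positive between its two zeros and $J\ge0$ is integrable with a finite first moment (see also [13]). Every minimizer of $E$ satisfies $y(u)=gJ*u\equiv w$.

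Uniqueness follows from a standard ordering argument. Suppose two minimizers $u\le\tilde u$ have equal fields at one point. Since $\tilde w-w=gJ*(\tilde u-u)$, they coincide on a neighborhood of fixed size. So do their fields $y(u)$ and $y(\tilde u)$, and repeating the argument gives $u=\tilde u$ everywhere.

For any two minimizers, the inequality $E[\min(u,\tilde u)]+E[\max(u,\tilde u)]\le E[u]+E[\tilde u]$ shows that $\min(u,\tilde u)$ is also a minimizer. Its field is $\min(w,\tilde w)$. Hence any two minimizers whose fields agree at one point are identical. Applied to translates, this shows that $w$ is strictly increasing and that the minimizer is unique up to translation.

The corresponding $\phi(z)$ lies outside $(\phi_-,\phi_+)$ except at one point at most, and it obeys (5). It therefore gives equality in (15). Thus, under (13), the equilibrium profile exists, is unique up to translation, and is strictly increasing.

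**Nonmonotone profiles.** Suppose now that (13) fails, so that $H'(w_2)<0$. Assume also that $\int Je^{sz}dz$ is finite for every $s$, as it is for rigid and Gaussian bonds.

Suppose a solution of (5) and (10) had $\delta=w_2-w\ge0$ everywhere. Choose $z_0$ so that $\delta$ is small, but not identically zero, for $z>z_0$. There $u-u_2\ge c\delta$ for some $c>0$, while $u_2-u\le f$ everywhere. From $0\le\delta=gJ*(u_2-u)$ we get

$$c\,J*(\delta\,1_{z>z_0})\le f\,J*1_{z<z_0}.$$

Multiply by $e^{s(z-z_0)}$ with $s>0$, integrate, and cancel the common factor $\int Je^{sz}dz$:

$$c\int_{z_0}^\infty\delta(z)\,e^{s(z-z_0)}dz\le\frac fs .$$

This is impossible as $s\to\infty$. Hence $w$ exceeds $w_2$ somewhere, and by (10) the density overshoots $\phi_2$.

**Exponential bonds.** For $J=e^{-|z|/\ell}/2\ell$, eq. (5) becomes $w-\ell^2w''=gu$. This use of an exponential kernel is familiar from the theory of simple fluids [14]. The differential equation is the Euler equation of

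$$\int\Big[\frac{\ell^2w'^2}{2g}+\Phi(\phi,w)\Big]dz,\qquad \Phi=\frac{w^2}{2g}+F(\phi)-\phi h(w)+p, \tag{16}$$

which is strictly convex in $w$. At the solution, integration by parts replaces $(\ell^2w'^2+w^2)/2g$ by $uw/2$, so that (16) equals (4). Thus $\Omega[\phi]$ is the *minimum* of (16) over $w$, and we may minimize over $\phi$ first.

Put $V(w)=\min_\phi\Phi(\phi,w)$. Because $\min_w\Phi=W(\phi)$, the function $V$ is nonnegative and vanishes only at $w_1$ and $w_2$. The integrand is at least $\ell\sqrt{2V/g}\,w'$, with equality precisely when

$$\ell w'=\sqrt{2gV(w)} . \tag{17}$$

This determines a unique increasing profile, up to translation, and gives $\sigma=(T\ell/v)\sqrt{2/g}\int_{w_1}^{w_2}\sqrt V\,dw$. With $\phi$ as the variable,

$$1+w=\Big(\frac{\phi\,e^{-2\chi\phi-\mu}}{1-\phi}\Big)^{1/f},\qquad V=\frac{w^2}{2g}+\ln(1-\phi)+\chi\phi^2+p, \tag{18}$$

$$\boxed{\ \sigma_{\exp}=\frac{Ta}{vf\sqrt{3g}}\int_{\mathcal D}\sqrt{V}\,(1+w)\Big[\frac1{\phi(1-\phi)}-2\chi\Big]d\phi\ } \tag{19}$$

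The domain $\mathcal D$ is $(\phi_1,\phi_2)$, with $[\phi_-,\phi_+]$ removed when $\chi>2$.

For $w\ge w_1$ we have $\partial_w^2\Phi(\phi_1,w)\le(1+\Gamma_1)/g<2/g$. Hence $V\le\Phi(\phi_1,w)\le(w-w_1)^2/g$. Since $w_2^2<fg$, it follows that

$$\sigma_{\exp}\le\frac{fTa}{\sqrt{12}\,v}\qquad\text{for all }\chi\text{ and }g. \tag{20}$$

**Gaussian bonds.** The kernel enters (4) only through a quadratic form with Fourier symbol $1-\hat J(q)$. Since $e^{-\ell^2q^2}\le(1+\ell^2q^2)^{-1}$, the Gaussian tension $\sigma_G$ is at least $\sigma_{\exp}$.

For an upper bound, apply $X\ge\phi_A[1+\ln(X/\phi_A)]$ to $X=gu\,J*u$. This shows that (3) is at most

$$\int\Big[C-\frac{\phi_A}2\ln\frac{g\phi_A}{e}-\frac{\phi_A}{2}\ln\frac{J*u}{u}\Big]dz .$$

We estimate the last term by an argument of Donsker–Varadhan type [15]. Let $u_s=e^{s\partial_z^2}u$, which runs from $u$ at $s=0$ to $J*u$ at $s=\ell^2$, and let $b=\partial_z\ln u_s$. Then

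$$-\frac{d}{ds}\int\phi_A\ln u_s\,dz=\int(\phi_A'b-\phi_Ab^2)\,dz\le\int\frac{\phi_A'^2}{4\phi_A}dz .$$

Integrating over $s$, we find for any trial $\phi_A$

$$\Omega[\phi]\le\int\Big[\mathcal L+\frac{a^2}{48}\frac{\phi_A'^2}{\phi_A}\Big]dz,\qquad\mathcal L=F-\mu\phi+p+C-\frac{\phi_A}2\ln\frac{g\phi_A}e . \tag{21}$$

The right side is exactly the square-gradient functional of Ref. [7]. Put $L(\phi_A)=\min_\phi\mathcal L$, which is nonnegative because $\min_{\phi_A}\mathcal L=W$. Minimizing as in (17) gives

$$\sigma_{\exp}\le\sigma_G\le\sigma_{\rm sg}=\frac{Ta}{\sqrt{12}\,v}\int_{f\phi_1\Gamma_1}^{f\phi_2\Gamma_2}\sqrt{\frac{L(\phi_A)}{\phi_A}}\;d\phi_A . \tag{22}$$

**Singular part of the tension.** Let $g$ depend analytically on $\chi$, as it does when the temperature is varied, and put $t=\chi-2$.

The $\phi_i$ are analytic in $\chi$ because $W''(\phi_i)>0$. By (12), $V''(w_i)=1/g-H'(w_i)>0$, so $V$ has exactly double zeros at the $\phi_i$ and is positive on the rest of $\mathcal D$. Hence (19) is analytic throughout the two-phase region, except possibly at $t=0$.

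Let $\sigma_{\rm reg}$ be the same integral taken over all of $(\phi_1,\phi_2)$. It is analytic near $t=0$ and equals $\sigma$ for $t\le0$. For $t>0$,

$$\sigma-\sigma_{\rm reg}=-\frac{T\ell}{v}\sqrt{\frac2g}\int_{\phi_-}^{\phi_+}\sqrt V\,dw .$$

Along this path $w$ and $V$ start and end at the same values, $w_*$ and $V_*$, and vary by $O(t^{3/2})$. Expand $\sqrt V$ to first order about $V_*$. Since $dV=(w/g-u)\,dw$, two integrations by parts give

$$\int(V-V_*)\,dw=\int(w-w_*)\,u\,dw=-\frac12\int(w-w_*)^2du .$$

Together with (17), this yields

$$\sigma-\sigma_{\rm reg}=\frac{T}{2v\,w'_*}\int_{\phi_-}^{\phi_+}(w-w_*)^2du+O(t^{9/2}). \tag{23}$$

Here $w'_*$ is the slope of $w(z)$ at the point where $\phi=1/2$, evaluated at $\chi=2$. The Appendix derives (23) also for any positive smooth $J$ that decays rapidly with all its derivatives, provided (13) holds strictly at $\chi=2$.

To evaluate the integral, put $\phi=(1+m)/2$. Then

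$$h+\chi=\ln\frac{1+m}{1-m}-\chi m=\frac23m(m^2-m_0^2)[1+O(t)],\qquad m_0^2=\frac{3t}2[1+O(t)].$$

With relative errors $O(t)$, we also have $w-w_*=(1+w_*)(h+\chi)/f$ and $du=f\,dm/[2(1+w_*)]$. Using $\int_{-m_0}^{m_0}m^2(m^2-m_0^2)^2dm=16m_0^7/105$, we obtain for $\chi>2$

$$\boxed{\ \sigma=\sigma_{\rm reg}+\frac{\sqrt6}{35}\,\frac{T}{v}\,\frac{1-\Gamma_*}{f\,\Gamma'_*}\,(\chi-2)^{7/2}+O\big((\chi-2)^{9/2}\big)\ } \tag{24}$$

The conversion $\Gamma_*$ and its slope $\Gamma'_*=d\Gamma/dz$ are taken at the same point as $w'_*$. For exponential bonds the amplitude is explicit:

$$\frac{1-\Gamma_*}{\Gamma_*'}=\frac{a(1+w_*)}{\sqrt{12gV_*}},\qquad 1+w_*=e^{-(2+\mu)/f},\qquad V_*=\frac{w_*^2}{2g}-\ln2+\frac12+p .$$

## 4. Results and discussion

The results hold for all $f\ge2$ and $g>0$ at which two phases coexist, subject to the conditions stated in each item.

1. *Density jump.* For every kernel of Section 2, an equilibrium profile is continuous if and only if $\chi\le2$. For $\chi>2$ it jumps between the values (8), which do not depend on $f$, $g$ or $J$. The conversion is continuous and has the positive value (11) at the jump. This extends the mechanism found for a linear chain [8] to branched and partly reacted systems.

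2. *Shape of the profile.* Under (13) the equilibrium profile exists, is unique up to translation, and is increasing. If (13) fails and the bond weight decays faster than any exponential, every equilibrium profile overshoots the density of the dense phase. The boundary, $1/(1-\phi_2)-2\chi\phi_2=f$, plays the role of the Fisher–Widom line [16] and is the same for all such bonds.

3. *Tension.* For exponential bonds the profile is always increasing, and the tension is given exactly by (19). For Gaussian bonds it obeys the bounds (22) in both regimes.

4. *Singularity.* For exponential bonds $\sigma(T)$ is analytic in the two-phase region except at $\chi=2$, where it obeys (24). The singular part is an analytic function of $\sqrt t$. Thus three derivatives of $\sigma$ are continuous, and the fourth diverges as $(\chi-2)^{-1/2}$ on the side $\chi>2$. The same expansion, with the same coefficient $\sqrt6/35$, holds for Gaussian and other smooth positive kernels if $\phi_2<(4-f+\sqrt{f^2+8f})/8$ at $\chi=2$. This is the strict form of (13), and for $f=3$ it reads $\phi_2<0.843$.

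These conclusions differ from those of Ref. [7], and the gradient expansion is not the only reason. The profiles there follow the curve $\Gamma(\phi)$ defined by $\partial\mathcal L/\partial\phi=F'-\mu+f\ln(1-\Gamma)=0$. On this curve, at fixed $\phi_A$,

$$\frac{\partial^2\mathcal L}{\partial\phi^2}=F''+\frac{f\Gamma}{\phi(1-\Gamma)}=\frac{f}{\phi(1-\Gamma)}\,\frac{d(\phi\Gamma)}{d\phi}. \tag{25}$$

Both singular profiles of Ref. [7] contain an interval on which $\phi\Gamma$ decreases as $\phi$ increases. In one it is the dip of $\phi_A$, and in the other it is the approach to $\Gamma=0$. By (25), $\mathcal L$ has a local *maximum* in $\phi$ there. The functional (21) contains no gradient of $\phi$, so changing $\phi$ on that interval lowers the free energy.

Neither profile is therefore a minimizer, even of the square-gradient functional, and the changes of curvature and slope derived from them are not equilibrium properties. The true minimum of that functional is $\sigma_{\rm sg}$. For $\chi\le2$, where $\mathcal L$ is convex in $\phi$, it agrees with the expression of Ref. [7].

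The gradient expansion also fails at strong segregation. For $f=2$ and $g\to\infty$ it gives a tension of the Helfand–Tagami type [7,17], for which $\sigma v/(Ta)$ grows as $\sqrt\chi$. By (20), the exact value for exponential bonds stays bounded. Once the interface is narrower than a bond, further sharpening costs little bond entropy.

Our results have two limitations. First, for kernels other than the exponential one, we have not proved existence or uniqueness of the minimizer when (13) fails. Items 1 and 2 then apply to any minimizer, and (22) applies to the infimum. The law (24) remains open in that regime, and also for rigid bonds.

Second, all statements concern the mean-field functional (2), which neglects cycles and gives the contact interaction zero range. It is intended for $a\gg v^{1/3}$. At finite $a/v^{1/3}$ we expect the jump to acquire a finite width and a tension of its own, and the singularity to be rounded.

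## 5. Conclusion

We have analyzed the interface in a solution of associating monomers with the full nonlocal bond entropy. The density jumps exactly when the broken-link system separates, and for short-tailed bonds the profile is monotone exactly when (13) holds. The tension is a single explicit integral for exponential bonds and lies between two explicit integrals for Gaussian bonds. In the cases covered by (24), the appearance of the jump leaves the slope and curvature of $\sigma(T)$ unchanged and adds a term of order $(\chi-2)^{7/2}$.

## Appendix A. Calculation of the singular part for smooth bond weights

Let $J>0$ be smooth and rapidly decaying with all its derivatives, and let (13) be strict at $t=0$. We derive (23), with $\sigma_{\rm reg}$ five times continuously differentiable.

Let $y_t(u)$ be the curve of (14) constructed from $F$ instead of $F_c$. For small $|t|$ it is analytic in $(t,u)$, since $du/d\phi>0$. For $t\le0$ it equals $y$. For $t>0$ the two differ only on the image $[u_-,u_+]$ of $[\phi_-,\phi_+]$, where $y=w_*$.

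Set $y_{t,\lambda}=(1-\lambda)y_t+\lambda y$ for $0\le\lambda\le1$. Identity (14) holds for both curves, so

$$\int_{u_1}^{u_2}(y_{t,\lambda}-gu)\,du=0,\qquad\int_{u_-}^{u_+}(y_t-w_*)\,du=0. \tag{A1}$$

**A convex formulation.** Following Refs. [12,13], we describe a profile by the position $Z(u)$ of each level. Let $\Theta(x)=\int_{-\infty}^xJ$ and $G(x)=\frac12\int|x-s|J(s)\,ds$. Then $G$ is convex and $G'=\Theta-\frac12$. With $\bar w=(w_1+w_2)/2$, define for integrable $Z$, monotone or not,

$$I[Z]=\frac g2\iint G\big(Z(u)-Z(u')\big)\,du\,du'-\int(y_{t,\lambda}-\bar w)\,Z\,du .$$

For nondecreasing $Z$ and $y_{t,\lambda}=y$ we have $I=E$. To see this, note that:

- the first term of $E$ is $-\int(y-gu)Z\,du$;
- the second term of $E$ is $\frac g2\iint[G(Z-Z')-\frac12|Z-Z'|]\,du\,du'$, where $Z'=Z(u')$;
- $\frac g4\iint|Z-Z'|\,du\,du'=\int(gu-\bar w)Z\,du$.

Since $I$ is convex, its minimum $\Sigma(t,\lambda)$ is attained at any integrable solution of

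$$w(Z(u))=y_{t,\lambda}(u),\qquad w(z)=gu_1+g\int\Theta(z-Z(u))\,du . \tag{A2}$$

**Solution near $t=0$.** Let $u_0,w_0$ be the equilibrium profile at $t=0$, with $\phi=1/2$ at $z=z_*$. It has $w_0'=gJ*u_0'>0$. By (12), far to the right

$$w_2-w_0\le\kappa\,J*[(w_2-w_0)1_{z>R}]+\text{const}\cdot J*1_{z<R},\qquad\kappa<1,$$

and similarly on the left. Iteration shows that the tails are integrable. The same estimate applies for small $t\ne0$.

Choose a smooth cutoff $0\le\beta(u)\le1$ with small support, equal to 1 near $u_0(z_*)$. Define $B_t(w)=\int_{u_1}^{y_t^{-1}(w)}(1-\beta)\,du$. This is smooth in $(t,w)$, because it is constant on the range where $y_t$ fails to have a smooth inverse. For increasing $w$, eq. (A2) is the case $c=0$, $\eta=y_{t,\lambda}$ of

$$w=gu_1+gJ*B_t(w)+g\int\beta(u)\,\Theta\big(z-w^{-1}(\eta(u))\big)\,du+cJ . \tag{A3}$$

Here $w^{-1}$ is the local inverse near $z_*$, and $c$ is an auxiliary unknown. We fix translations by requiring $w(z_*)=w_0(z_*)$.

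Take $w-w_1-(w_2-w_1)\Theta$ in the space of functions that are integrable together with six derivatives. Treat $\eta$ as a parameter in the space of continuous functions on the support of $\beta$. Local inversion depends $C^5$-smoothly on $(w,\eta)$, and $J$ and $\Theta$ are smooth. Hence (A3) is a $C^5$ equation in $(w,c,t,\eta)$.

Its linearization in $w$ at $w_0$ is

$$D\xi=\xi-gJ*(\rho\xi),\qquad\rho=u_0'/w_0'\ge0 .$$

By (12), $g\rho$ is the sum of a function bounded by $\kappa<1$ and an integrable function of compact support. Thus $D$ is an invertible operator plus a compact one, and has Fredholm index zero.

If $D\xi=0$, write $\xi=\zeta w_0'$. Then $\int J(z-z')[\zeta(z)-\zeta(z')]\,du_0(z')=0$. Integrating against $\zeta\,du_0$ gives

$$\iint J(z-z')[\zeta(z)-\zeta(z')]^2du_0(z)\,du_0(z')=0,$$

where the integrals converge because $\int\rho\xi^2dz<\infty$. So $\zeta$ is constant, and the kernel is spanned by $w_0'$.

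Also, $\int(D\xi)\,du_0=0$ for all $\xi$, whereas $\int J\,du_0>0$. The map $(\xi,c)\mapsto(D\xi-cJ,\ \xi(z_*))$ is therefore invertible. The implicit function theorem gives a solution $(w,c)$ of class $C^5$ in $(t,\eta)$. For $\eta=y_{t,\lambda}$ it lies within $O(t)$ of $(w_0,0)$, uniformly in $\lambda$.

We must check that this solves (A2). Let $\nu$ be the sum of the measure $dB_t(w(z))$ and the image of $\beta\,du$ under $w^{-1}\circ\eta$. Then (A3) reads $w=gu_1+g\,\Theta*\nu+cJ$. Integrate against $\nu$ and use $\Theta(x)+\Theta(-x)=1$:

$$\int y_{t,\lambda}\,du=\frac g2(u_2^2-u_1^2)+c\int J\,d\nu .$$

Since $\int J\,d\nu>0$ for small $t$, eq. (A1) gives $c=0$.

Next, differentiating (A3) gives $w'>gJ*(B_t'(w)\,w')$, where $B_t'\ge0$. On a large fixed interval $w'>0$ by closeness to $w_0$, and outside it $gB_t'\le\kappa<1$. A negative minimum of $w'$ is therefore impossible, and the same inequality then gives $w'>0$. Thus $Z_{t,\lambda}=w^{-1}\circ y_{t,\lambda}$ is an integrable solution of (A2).

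**The regular part.** Stationarity of $I$ under rescaling of $Z$ gives a formula of the Triezenberg–Zwanzig type [18]:

$$\Sigma=\frac g2\iint M(z-z')\,d\nu(z)\,d\nu(z'),\qquad M(x)=G-xG'=\int_{|x|}^\infty sJ(s)\,ds .$$

The function $M$ is smooth with bounded derivatives. For $\lambda=0$, the density $B_t'(w)w'$ and the positions $w^{-1}(y_t(u))$ that make up $\nu$ are $C^5$ in $t$. Hence $\sigma_{\rm reg}=(T/v)\Sigma(t,0)$ is $C^5$ across $t=0$.

**The singular part.** For $y_{t,\lambda}=y$ the function $Z_{t,\lambda}$ is nondecreasing and minimizes $I=E$. So $\sigma=\sigma_{\rm reg}$ for $t\le0$, and $\sigma=(T/v)\Sigma(t,1)$ for $t>0$.

As a minimum of affine functions of $\lambda$, $\Sigma$ is concave in $\lambda$, with

$$\frac{\partial\Sigma}{\partial\lambda}=\int_{u_-}^{u_+}(y_t-w_*)\,Z_{t,\lambda}\,du .$$

On this interval $y_{t,\lambda}-w_*=(1-\lambda)(y_t-w_*)=O(t^{3/2})$. Therefore

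$$Z_{t,\lambda}=w^{-1}(w_*)+\frac{(1-\lambda)(y_t-w_*)}{w_0'(z_*)}\,[1+O(t)] .$$

The constant term drops out by (A1). Integrating over $\lambda$ gives

$$\Sigma(t,1)-\Sigma(t,0)=\frac{1+O(t)}{2w_0'(z_*)}\int_{u_-}^{u_+}(y_t-w_*)^2du ,$$

which is (23).

## References

1. P. J. Flory, J. Am. Chem. Soc. **63**, 3083 (1941); W. H. Stockmayer, J. Chem. Phys. **11**, 45 (1943).
2. A. N. Semenov and M. Rubinstein, Macromolecules **31**, 1373 (1998).
3. M. S. Wertheim, J. Stat. Phys. **35**, 19 and 35 (1984).
4. S. Moschin, A. Giacometti, A. Maritan and A. Rosa, arXiv:2607.16807 (2026).
5. C. J. Segura, W. G. Chapman and K. P. Shukla, Mol. Phys. **90**, 759 (1997); Y.-X. Yu and J. Wu, J. Chem. Phys. **116**, 7094 (2002).
6. A. Mohan, R. Elliot and G. H. Fredrickson, J. Chem. Phys. **133**, 174903 (2010).
7. A. V. Ermoshkin, I. Erukhimovich and J. Z. Y. Chen, arXiv:cond-mat/0201178 (2002).
8. I. M. Lifshitz and A. Yu. Grosberg, Sov. Phys. Usp. **17**, 443 (1974); I. M. Lifshitz, A. Yu. Grosberg and A. R. Khokhlov, Sov. Phys. JETP **44**, 855 (1976); Rev. Mod. Phys. **50**, 683 (1978).
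9. P. W. Bates, P. C. Fife, X. Ren and X. Wang, Arch. Ration. Mech. Anal. **138**, 105 (1997).
10. T. Anderson, G. Faye, A. Scheel and D. Stauffer, arXiv:1409.3339 (2014).
11. M. L. Michelsen and E. M. Hendriks, Fluid Phase Equilib. **180**, 165 (2001).
12. G. Alberti and G. Bellettini, Math. Ann. **310**, 527 (1998).
13. E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, Arch. Ration. Mech. Anal. **194**, 823 (2009).
14. D. E. Sullivan, Phys. Rev. B **20**, 3991 (1979).
15. M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975). For a related bound see G. Conforti and L. Tamanini, J. Funct. Anal. **280**, 108964 (2021).
16. M. E. Fisher and B. Widom, J. Chem. Phys. **50**, 3756 (1969); R. Evans, J. R. Henderson, D. C. Hoyle, A. O. Parry and Z. A. Sabeur, Mol. Phys. **80**, 755 (1993).
17. E. Helfand and Y. Tagami, J. Chem. Phys. **56**, 3592 (1972).
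18. D. G. Triezenberg and R. Zwanzig, Phys. Rev. Lett. **28**, 1183 (1972).
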